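\documentclass[amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Why are almost-symmetries almost linear?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Because a linear guess can be corrected only so often. Cuesta and Wolf showed that a
map which changes transition probabilities by at most $\eps$ is $4\sqrt\eps$--close
to linear when tested on one observable, and $4d\sqrt\eps$--close in Hilbert-Schmidt
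norm in dimension $d$. We prove both statements, with $2$ in place of $4$, from one
telescoping sum and the Cauchy-Schwarz inequality. A variant of the argument gives
$3\sqrt{d\eps}$, which is optimal for this class of maps up to a factor of order
$\sqrt{\ln d}$. We also reduce their inapproximability theorem to the evaluation of
a trace in two bases.
\end{abstract}

\maketitle
\tablecontents

\section{Introduction and summary of results}

A symmetry of a quantum system is not assumed to be linear. It is only required to
leave the transition probabilities between pure states unchanged, and linearity is a
consequence. With $\PP(\cH)$ the set of rank-one orthogonal projections on a complex
Hilbert space $\cH$, the classical statement~\cite{Wig,Barg} is:

\begin{theorem}[Wigner]
If $f:\PP(\cH)\to\PP(\cH)$ obeys $\Tr f(X)f(Y)=\Tr XY$ for all $X,Y$, then $f$ is
conjugation by a linear or antilinear isometry of $\cH$.
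\end{theorem}

How much of the linearity survives if the hypothesis holds only up to an error
$\eps$? The main theorem of Cuesta and Wolf (Thm.~2 of Ref.~\cite{CW}) says that the
expectation value of each normalized observable stays within $4\sqrt\eps$ of a linear
function, in any dimension, and that $f$ itself stays within $4d\sqrt\eps$ of a linear
map in dimension $d$. Their proof extends $f$ to the trace class by spectral
decompositions, shows in two lemmas that the extension is almost linear, forms convex
and concave envelopes, and separates these by the Hahn-Banach theorem.

For maps with pure-state values, Cuesta~\cite{C} later improved the norm bound to
$(C\log d)^{O(\log\log d)}\sqrt{d\eps}$. He starts from the same extension and adds
twisted sums, type and cotype estimates, and Maurey's extension theorem. We know of no
other proofs of these bounds. The recent work of Looi~\cite{Looi} treats the related
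problem of approximate isometries for the trace and Bures metrics.

Our main purpose is to give a simpler proof of the Cuesta-Wolf theorem
(Thm.~\ref{th:main} below). We begin with the zero functional, correct it at any state
where it is badly wrong, and observe that this can happen fewer than $1/\eps$ times.
This replaces the extension, both lemmas, the envelopes and the separation theorem,
and it constructs the approximation. The correction rule and the telescoping of a
squared norm are borrowed from the convergence proof for the perceptron~\cite{Nov};
a similar iteration underlies weak regularity~\cite{FK}. Our contribution is the
observation that Wigner's condition by itself makes the process stop.

The remaining results are complements, and the main proof uses none of them.
Correcting all observables at once removes the logarithmic factors from Cuesta's bound
(Prop.~\ref{p:sqrt}). Sec.~\ref{s:far} contains a short proof of the inapproximability
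theorem of Ref.~\cite{CW}, with the best constant. In Sec.~\ref{s:disc} we narrow the
gap between $\ln d$ and $d$ left open there to a factor of order $\sqrt{\ln d}$.

\section{Preliminaries}

We keep the notation of Ref.~\cite{CW}. Thus $\cT_1(\cH)\subseteq\cT_2(\cH)$ are the
real spaces of hermitian trace-class and Hilbert-Schmidt operators. The second is a
Hilbert space with inner product $\ip AB:=\Tr AB$, norm $\norm{\cdot}_2$ and closed
unit ball $\mathcal B_2(\cH)$. Pure states are unit vectors in it, and their real
span, the hermitian operators of finite rank, is dense. We write
$\norm{\cdot}_\infty$ for the operator norm and $S_d$ for the unit sphere of
$\comp^d$. Separability of $\cH$ will not be needed.

\section{Almost-symmetries are linearized in few steps}

We prove the theorem of Cuesta and Wolf in the following form.

\begin{theorem}[Linear approximation]\label{th:main}
Let $\eps\geq0$ and suppose that $f:\PP(\cH)\to\cT_2(\cH)$ obeys
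\begin{equation}\label{eq:W}
|\ip{f(X)}{f(Y)}-\ip XY|\leq\eps\qquad\text{for all }X,Y\in\PP(\cH).
\end{equation}
\begin{enumerate}[(i)]
\item Each $A\in\mathcal B_2(\cH)$ admits a bounded linear map
$T_A:\cT_1(\cH)\to\cT_2(\cH)$ with
\[
|\ip{A}{f(X)-T_A(X)}|\leq2\sqrt\eps\qquad\text{for all }X\in\PP(\cH).
\]
\item For $\cH=\comp^d$, some linear map $T:\cT_1(\cH)\to\cT_2(\cH)$ satisfies
\[
\norm{f(X)-T(X)}_2\leq2d\sqrt\eps\qquad\text{for all }X\in\PP(\cH).
\]
\end{enumerate}
\end{theorem}

The idea is to look for an operator $B$ such that $\ip BX$ predicts $\ip A{f(X)}$.
Whenever the prediction at $X$ is much too low we add $\sqrt\eps X$ to $B$, and
whenever it is much too high we subtract it.

\begin{proof}
For finitely many pure states $X_j$ and real numbers $\lambda_j$, expanding the square
and applying Eq.~\eqref{eq:W} to each term gives
$\norm{\sum_j\lambda_jf(X_j)}_2^2\leq
\norm{\sum_j\lambda_jX_j}_2^2+\eps(\sum_j|\lambda_j|)^2$. Hence
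\begin{equation}\label{eq:sum}
\Big\|\sum_j\lambda_jf(X_j)\Big\|_2\leq
\Big\|\sum_j\lambda_jX_j\Big\|_2+\sqrt\eps\sum_j|\lambda_j|.
\end{equation}
If $\eps=0$, this says that $\sum_j\lambda_jX_j\mapsto\sum_j\lambda_jf(X_j)$ is a
well-defined linear contraction, and its continuous extension proves both parts. So let
$\eps>0$.

For part (i) we construct a $B\in\cT_2(\cH)$ with
\begin{equation}\label{eq:goal}
|\ip A{f(X)}-\ip BX|\leq2\sqrt\eps\qquad\text{for all }X\in\PP(\cH).
\end{equation}
Start with $B_0:=0$. As long as $B_{j-1}$ violates Eq.~\eqref{eq:goal}, choose a state
$X_j$ and $\lambda_j=\pm\sqrt\eps$ such that
\[
\lambda_j\big(\ip A{f(X_j)}-\ip{B_{j-1}}{X_j}\big)>2\eps,
\]
and put $B_j:=B_{j-1}+\lambda_jX_j$. Then
\[
\norm{B_j}_2^2-\norm{B_{j-1}}_2^2=2\lambda_j\ip{B_{j-1}}{X_j}+\eps
<2\lambda_j\ip A{f(X_j)}-3\eps.
\]
Sum over the first $m\geq1$ steps and use Cauchy-Schwarz and Eq.~\eqref{eq:sum}:
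\[
\norm{B_m}_2^2+3m\eps<2\Big\langle A,\sum_{j=1}^m\lambda_jf(X_j)\Big\rangle
\leq2\norm{B_m}_2+2m\eps.
\]
Thus $m\eps<2\norm{B_m}_2-\norm{B_m}_2^2\leq1$. The process therefore stops, and its
last operator $B$ satisfies Eq.~\eqref{eq:goal}. Take
$T_A(X):=\ip BX A/\norm A_2^2$, or $T_A:=0$ if $A=0$.

For part (ii) we expand in a basis, as in Ref.~\cite{CW}. Let $A_1,\dots,A_{d^2}$ be
orthonormal in $\cT_2(\comp^d)$, let $B^{(k)}$ satisfy Eq.~\eqref{eq:goal} for $A_k$,
and set $T(X):=\sum_k\ip{B^{(k)}}XA_k$. Each of the $d^2$ coordinates of $f(X)-T(X)$
has modulus at most $2\sqrt\eps$, so its norm is at most $2d\sqrt\eps$.
\end{proof}

This completes the proof of the main theorem. For $\eps>0$ it also shows that $B$ can
be chosen of rank less than $1/\eps$, whatever the dimension.

Treating the coordinates separately in part (ii) is wasteful. We do better by
correcting the whole error vector in each step. The update is that of
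Kaczmarz~\cite{Kac}, and telescoping analyses of it are familiar from online
regression~\cite{CLW}.

We use the following notation on $V:=\cT_2(\comp^d)$. For $Y,Z\in V$, let $Y\otimes Z$
be the operator $\ip Z{\cdot\,}Y$ on $V$. Operators on $V$ have a trace $\tr$ and a
Frobenius inner product $\ip S{S'}_F:=\tr S^*S'$, which satisfy
$\ip{Y\otimes Z}{Y'\otimes Z'}_F=\ip Y{Y'}\ip Z{Z'}$ and, as $\dim V=d^2$,
$\tr S\leq d\norm S_F$.

\begin{proposition}[Square-root dependence on the dimension]\label{p:sqrt}
The bound in Thm.~\ref{th:main}~(ii) can be replaced by $3\sqrt{d\eps}$.
\end{proposition}

\begin{proof}
We may assume $\eps>0$. Start with $T_0:=0$. As long as there is a state $X_j$ whose
residual $R_j:=f(X_j)-T_{j-1}(X_j)$ has $\norm{R_j}_2^2>9d\eps$, put
$T_j:=T_{j-1}+R_j\otimes X_j$. Since $\norm{X_j}_2=1$ and $T_{j-1}(X_j)=f(X_j)-R_j$,
\[
T_jT_j^*-T_{j-1}T_{j-1}^*=R_j\otimes f(X_j)+f(X_j)\otimes R_j-R_j\otimes R_j.
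\]
After $m\geq1$ steps let $Q:=\sum_jR_j\otimes R_j$ and $M:=\sum_jR_j\otimes f(X_j)$.
Telescoping gives
\[
S:=Q+T_mT_m^*=M+M^*,
\]
while Eq.~\eqref{eq:W} and Cauchy-Schwarz give
\begin{align*}
\norm M_F^2-\norm{T_m}_F^2
&=\sum_{j,k}\ip{R_j}{R_k}\big(\ip{f(X_j)}{f(X_k)}-\ip{X_j}{X_k}\big)\\
&\leq m\eps\Big(\sum_{j,k}\ip{R_j}{R_k}^2\Big)^{1/2}=m\eps\norm Q_F.
\end{align*}
Both $Q$ and $T_mT_m^*$ are positive semidefinite, so $\norm Q_F\leq\norm S_F$ and
$\norm{T_m}_F^2\leq\tr S\leq d\norm S_F$. Therefore
$\norm S_F^2\leq4\norm M_F^2\leq4(d+m\eps)\norm S_F$, and
\[
9dm\eps<\tr Q\leq d\norm S_F\leq4d^2+4dm\eps.
\]
So $m<d/\eps$. The process stops, and its last map has the required accuracy.
\end{proof}

\section{Two bases keep the spiral far from linear}\label{s:far}

Cuesta and Wolf also showed that a norm bound has to depend on the dimension. Their
Thm.~3 is the following statement with $1/3$ in place of $1/2$.

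\begin{theorem}[Sharp inapproximability]\label{th:far}
For $\eps>0$ and every integer $d\geq e^{4\pi/\eps}+1$, some map $g:S_d\to S_d$
satisfies
\begin{enumerate}[(i)]
\item $\big||\langle g(\phi)|g(\psi)\rangle|^2-|\langle\phi|\psi\rangle|^2\big|
\leq\eps$ for all $\phi,\psi\in S_d$;
\item $\sup_{\psi\in S_d}\norm{T(\kb\psi\psi)-\kb{g(\psi)}{g(\psi)}}_\infty\geq1/2$
for all linear $T:\comp^{d\times d}\to\comp^{d\times d}$.
\end{enumerate}
\end{theorem}

The constant cannot be increased, since $T(X)=\Tr[X]\mathbbm 1/2$ attains it for every
$g$. Like Ref.~\cite{CW}, we apply John's logarithmic spiral~\cite{John} to each
coordinate. Instead of averaging $T$ over a group and classifying the covariant maps,
we compare coordinate vectors with flat vectors, a test that goes back to Kalton and
Peck~\cite{KP}.

\begin{proof}
Put $n:=d-1\geq2$ and $t:=2\pi/\ln n\leq\eps/2$, and let
$g(\psi)_k:=\psi_k|\psi_k|^{it}$, with zero coordinates left at zero.

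For $a,b>0$ we have $ab|\ln(a/b)|\leq ab\cosh\ln(a/b)=(a^2+b^2)/2$. Together with
$|e^{i\alpha}-1|\leq|\alpha|$ this yields
\[
|\langle g(\phi)|g(\psi)\rangle-\langle\phi|\psi\rangle|
\leq t\sum_{k:\,\phi_k\psi_k\neq0}|\phi_k\psi_k|\,\big|\ln|\psi_k/\phi_k|\big|\leq t.
\]
Both inner products lie in the unit disc, so their squared moduli differ by at most
$2t\leq\eps$. This is part (i).

For part (ii), call the supremum $\Delta$. Let $e$ be the first coordinate vector and
$K:=e^\perp\cong\comp^n$. For a unit vector $v\in K$ and $z\in\{\pm1,\pm i\}$, the
vector $\psi_z:=(e+zv)/\sqrt2$ has image $g(\psi_z)=2^{-it/2}(e+zg(v))/\sqrt2$. By
polarization,
\[
\kb ve=\frac12\sum_z\bar z\,\kb{\psi_z}{\psi_z},\qquad
\kb{g(v)}e=\frac12\sum_z\bar z\,\kb{g(\psi_z)}{g(\psi_z)},
\]
so $\norm{T(\kb ve)-\kb{g(v)}e}_\infty\leq2\Delta$. Define a linear operator $L$ on $K$
by letting $Lv$ be the orthogonal projection of $T(\kb ve)e$ onto $K$. Then
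\[
|\langle v|Lv\rangle-\langle v|g(v)\rangle|\leq2\Delta
\qquad\text{for all unit vectors }v\in K.
\]
On the coordinate basis of $K$ we have $g(v)=v$. On the Fourier basis of $K$, whose
entries have modulus $n^{-1/2}$, we have $g(v)=n^{-it/2}v=-v$. Averaging over each
basis shows that $\Tr[L]/n$ is within $2\Delta$ of both $1$ and $-1$. Hence
$\Delta\geq1/2$.
\end{proof}

\section{Discussion}\label{s:disc}

Let $\kappa(d)$ be the least constant such that, for all $\eps$, every
$f:\PP(\comp^d)\to V$ obeying Eq.~\eqref{eq:W} is uniformly within
$\kappa(d)\sqrt\eps$ of a linear map $V\to V$. The spiral forces only a power of
$\ln d$, and Refs.~\cite{CW,C} leave open whether the truth is logarithmic or
polynomial. In fact the correction argument loses very little. There is a $c>0$ such
that for large $d$
\[
c\sqrt{d/\ln d}\leq\kappa(d)\leq3\sqrt d,
\]
whether distance is measured in $\norm\cdot_2$ or in $\norm\cdot_\infty$. The upper
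bound is Prop.~\ref{p:sqrt}, and the lower bound follows from the next example. It uses
soft thresholding~\cite{DJ} and, like the random constructions of Ref.~\cite{BV}, the
small size of nets of pure states.

\begin{proposition}[Near-optimality]
For all large $d$ there is an $f:\PP(\comp^d)\to V$ that obeys Eq.~\eqref{eq:W} with
$\eps=O(d^{-1}\ln d)$ and has $\sup_X\norm{f(X)-T(X)}_\infty\geq1/2$ for every linear
$T:V\to V$.
\end{proposition}

\begin{proof}
Let $N:=d^4$ and $\tau:=20d^{-1}\ln d$. We first find pure states $X_1,\dots,X_N$ such
that, with $s_j(X):=\max\{\ip X{X_j}-\tau,0\}$,
\begin{equation}\label{eq:rand}
\ip{X_j}{X_k}\leq\tau\quad(j\neq k),\qquad
\sum_js_j(X)\leq20\quad(X\in\PP(\comp^d)).
\end{equation}
Draw them independently and uniformly. For a fixed state $X$, the $r$-th moment of
$\ip X{X_j}$ is $r!(d-1)!/(d+r-1)!\leq r!/d^r$, so
$\mathbb E\,e^{d\ip X{X_j}/2}\leq2$. By Markov's inequality, the first condition fails
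with probability at most $N^2e^{-d\tau/2}=d^{-2}$.

The sphere $S_d$ has a $1/4$-net of at most $9^{2d}$ points, and every hermitian $H$
satisfies $\norm H_\infty\leq2\max|\langle\psi|H|\psi\rangle|$ with the maximum taken
over this net (Lemmas~5.2 and~5.4 of Ref.~\cite{Ver}, applied in $\mathbb R^{2d}$). The
probability that $\sum_{j\in I}\langle\psi|X_j|\psi\rangle>10+\tau|I|/2$ for some net
point $\psi$ and some $I\subseteq\{1,\dots,N\}$ is at most
\[
9^{2d}e^{-5d}\sum_I\big(2e^{-d\tau/4}\big)^{|I|}
=(81e^{-5})^d(1+2d^{-5})^N\longrightarrow0.
\]
Outside this event, $\sum_{j\in I}(\ip X{X_j}-\tau)\leq20$ for all $X$ and $I$, which
is the second condition. So Eq.~\eqref{eq:rand} can be met for large $d$.

The symmetric operators on $V$ form a space of dimension $d^2(d^2+1)/2<N$. Hence
$\sum_j\lambda_jX_j\otimes X_j=0$ for some real $\lambda_j$ with
$\sum_j|\lambda_j|=1$. With $J:=\{j:\lambda_j<0\}$, define
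\[
b(X):=\sum_{j\in J}s_j(X)X_j,\qquad f(X):=X-2b(X).
\]
For $k\in J$, Eq.~\eqref{eq:rand} gives
\[
\ip{X-b(X)}{X_k}=\min\{\ip X{X_k},\tau\}
-\sum_{j\in J\setminus\{k\}}s_j(X)\ip{X_j}{X_k}\in[-20\tau,\tau],
\]
so $|\ip{X-b(X)}{b(Y)}|\leq400\tau$ for all states $X,Y$. Since
\[
\ip{f(X)}{f(Y)}-\ip XY=-2\ip{X-b(X)}{b(Y)}-2\ip{b(X)}{Y-b(Y)},
\]
Eq.~\eqref{eq:W} holds with $\eps=1600\tau$.

Finally, $f(X_k)=-(1-2\tau)X_k$ for $k\in J$ and $f(X_k)=X_k$ otherwise. Every linear
$T$ has
$\sum_k\lambda_k\ip{X_k}{T(X_k)}=\ip{\sum_k\lambda_kX_k\otimes X_k}T_F=0$. Therefore,
for large $d$,
\[
\max_k\norm{f(X_k)-T(X_k)}_\infty
\geq\sum_k\lambda_k\ip{X_k}{f(X_k)-T(X_k)}\geq1-2\tau\geq\frac12.\qedhere
\]
\end{proof}

This example uses the freedom, granted in Ref.~\cite{CW}, to take values in
$\cT_2(\comp^d)$. For maps whose values are pure states, the gap between
Thm.~\ref{th:far} and Prop.~\ref{p:sqrt} remains open.

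\end{document}
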